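# The size of Delaunay triangulations for samplings of generic submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Delaunay triangulation of $n$ points in $\mathbb R^d$ can have $n^{\lceil d/2\rceil}$ simplices. Much better bounds hold for points spread evenly on a polyhedron or on a generic surface in $\mathbb R^3$, but the case of curved manifolds of arbitrary dimension has remained open. We show that for almost every $C^2$ embedding of a compact $m$-dimensional manifold in $\mathbb R^d$, every uniform sample has a Delaunay triangulation of size $n^{(d+1-k)/m}$ up to logarithmic factors, where $k=\lceil (d+1)/(m+1)\rceil$. The same holds in expectation for random samples. For generic $C^\infty$ hypersurfaces, we prove that all uniform samples have near-linear Delaunay triangulations if and only if $d\le4$. Finally, we show that the $O(n\log n)$ bound of Attali, Boissonnat and Lieutier for surfaces is optimal.

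## 1 Introduction

A *Delaunay simplex* of a finite set $\mathsf A\subset\mathbb R^d$ is a simplex whose vertices belong to $\mathsf A$ and lie on a sphere enclosing no point of $\mathsf A$. A *Delaunay triangulation* $\mathrm{Del}(\mathsf A)$ is a triangulation of the convex hull of $\mathsf A$ by such simplices. It is unique in general position; otherwise, our statements hold for any choice. Delaunay triangulations underlie many reconstruction algorithms [AB99] and are a standard way to compute Čech persistence diagrams [BE17]. The cost of these methods depends on the number $\#\mathrm{Del}(\mathsf A)$ of simplices, which is $\Theta(n^{\lceil d/2\rceil})$ in the worst case for $n$ points [McM70].

One hopes for less when the points are spread over a set $\mathsf M$ of dimension $m$. We call $\mathsf A\subset\mathsf M$ an *$(\varepsilon,\kappa)$-sample* if every closed ball of radius $\varepsilon$ centered on $\mathsf M$ contains between $1$ and $\kappa$ points of $\mathsf A$. For fixed $\mathsf M$ and $\kappa$, such a sample has $n=\Theta(\varepsilon^{-m})$ points. In $\mathbb R^3$, its Delaunay triangulation has size $O(n)$ on a polyhedral surface [AB04]. On a smooth surface the size is $O(n^{3/2})$, and this is attained on a cylinder [Eri03, Eri05]. Attali, Boissonnat and Lieutier proved that it drops to $O(n\log n)$ on *generic* smooth surfaces [ABL03].

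Amenta asked what happens in higher dimensions, for instance when $(m,d)$ is $(3,4)$, $(2,4)$ or $(3,6)$ [Ame]. For $m$-dimensional polyhedra, Amenta, Attali and Devillers [AAD07, AAD12] obtained the worst-case optimal bound $O(n^\beta)$, where
$$k=\Big\lceil\frac{d+1}{m+1}\Big\rceil,\qquad \beta=\frac{d+1-k}{m}. \tag{1}$$
Their argument is specific to polyhedra and leaves open the case of curved manifolds, which we address here.

**Contributions.** We fix a compact manifold of dimension $m$ and consider its embeddings in $\mathbb R^d$, where $1\le m<d$. "Almost every" is meant in the sense of prevalence [HSY92], recalled in Section 3.

- **Theorem 3.1:** For almost every $C^2$ embedding, *all* $(\varepsilon,\kappa)$-samples with $\varepsilon$ small satisfy
$$c\,n^\beta\le\#\mathrm{Del}(\mathsf A)\le C\,n^\beta(\log n)^{O(1)}.$$
In the three cases above, $\beta$ equals $1$, $3/2$ and $5/3$.
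- **Corollary 4.1:** The same bounds hold in expectation for i.i.d. samples.
- **Theorem 5.1:** For almost every $C^r$ embedding with $4\le r\le\infty$, the number of Delaunay edges is $O(n^{\min(2,(d-1)/m)}\log^3n)$. As a consequence, Theorem 3.1 extends to these embeddings when $d\le4$.
- **Theorem 5.2:** It does not extend when $d\ge5$: an open set of smooth hypersurfaces has $(\varepsilon,\kappa)$-samples with $n^{1+c}$ Delaunay simplices, although $\beta=1$. For $d=3$ the same construction gives $\Omega(n\log n)$ simplices, which matches [ABL03].

Our starting point is an idea of Arnal, Cohen-Steiner and Divol [ACD24, Lemma 2.2 and Theorem 3.7]. Away from a submanifold, the distance to an $\varepsilon$-sample differs from the distance to the submanifold by only $O(\varepsilon^2)$. A large empty sphere therefore touches the sample only near points of approximate tangency, and genericity limits the number of these points. In [ACD24] this is applied near the finitely many critical points of the distance function, in order to count points in persistence diagrams. We have to treat *all* empty spheres. Genericity can then no longer exclude osculating spheres, and tangency points cluster at every scale between $\varepsilon$ and $1$. Instead of classifying these degeneracies, we estimate the probability of each cluster under a random perturbation of the embedding.

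**Related work.** For random points in $\mathbb R^3$, the expected size is $\Theta(n\log n)$ on a cylinder [DEG08] and near-linear on generic surfaces [DD19, Dum22], with better logarithmic factors than ours. The role of spheres with $k$ tangency points was identified for polyhedra in [AAD12]. Perturbation arguments of the kind we use go back to [SYC91, HSY92], and random multiscale series were used to prove prevalence in [FJ06]. The construction in Theorem 5.2 is inspired by Erickson's helix [Eri03], and takes place near the curves of osculation singled out in [ABL03].

**Outline.** Section 2 reduces the problem to counting approximate tangencies. Section 3 contains the proof of the main theorem, and Section 4 applies it to random samples. Smoother embeddings are studied in Section 5. Three elementary lemmas are proved in the Appendix.

**Notation.** Throughout, $M$ is a compact connected smooth manifold without boundary of dimension $m$. We realize it once and for all as a smooth submanifold of some $\mathbb R^N$, with geodesic diameter at most $1$. Distances and gradients on $M$ refer to this realization. The image of an embedding $\iota:M\to\mathbb R^d$ is written $\mathsf M$. The numbers $k\ge2$ and $\beta\ge1$ are given by (1). The letters $c,C$ denote positive constants that may change from line to line and never depend on $\varepsilon$ or on the sample.

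## 2 Delaunay simplices for subsets of submanifolds

Let $V$ be the $(d+2)$-dimensional space of functions $\phi(p)=a\|p\|^2+\langle b,p\rangle+a'$ on $\mathbb R^d$, with the Euclidean norm of the coefficients. Every sphere is the zero set of an element of $V$.

**Definition 2.1.** Let $\iota\in C^2(M,\mathbb R^d)$, $\varepsilon>0$ and $K\ge1$. A nonempty finite set $S\subset M$ is an *$(\varepsilon,K)$-contact* of $\iota$ if there is $\phi\in V$ of norm $1$, called a *witness*, such that $g=\phi\circ\iota$ satisfies $g\ge-K\varepsilon^2$ on $M$ and
$$|g(x)|\le K\varepsilon^2,\qquad\|\nabla g(x)\|\le K\varepsilon,\qquad\|\nabla\phi(\iota(x))\|\ge1/K\qquad\text{for all }x\in S. \tag{2}$$

For each $l\ge1$, fix a maximal $2^{-l}$-separated set $\mathcal N_l\subset M$. A ball of radius $D\ge2^{-l}$ contains at most $C(2^lD)^m$ of its points. Let $Z_j(\iota,L,K)$ be the number of $(2^{-L},K)$-contacts $S\subset\mathcal N_L$ with at most $j$ points. Being a contact is a closed condition on $\iota$, so $Z_j$ is a Borel function of $\iota$. It does not involve any sample, yet it controls all of them.

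**Proposition 2.2.** Let $\iota$ be a $C^2$ embedding. There exist $K,C,\varepsilon_0>0$ with the following property. If $j\le d+1$, $\varepsilon\le\varepsilon_0$ and $2^{-L-1}<\varepsilon\le2^{-L}$, then every $(\varepsilon,\kappa)$-sample of $\mathsf M$ has at most
$$C\kappa^j\big(\varepsilon^{-m}+Z_j(\iota,L,K)\big)$$
Delaunay simplices with at most $j$ vertices.

*Proof.* Let $\sigma$ be such a simplex of a sample $\mathsf A$. Its empty sphere is the zero set of some $\phi\in V$ with $\|\phi\|=1$ and $\phi\ge0$ on $\mathsf A$. The function $g=\phi\circ\iota$ has $C^2$ norm at most $C$.

We first argue as in [ACD24, Lemma 2.2]. The gradient of $g$ vanishes at a minimum point, and this point is within $C\varepsilon$ of $\iota^{-1}(\mathsf A)$. Hence $\min g\ge-C\varepsilon^2$. Taylor's formula along the geodesic leaving $x$ in the direction $-\nabla g(x)$ gives $\|\nabla g(x)\|^2\le C(g(x)-\min g)$. Thus $\|\nabla g\|\le C\varepsilon$ at the preimages of the vertices of $\sigma$.

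Let $p,p'$ be vertices realizing the diameter $D$ of $\sigma$, and assume $D>0$. If $a$ is the leading coefficient of $\phi$, then
$$0=\phi(p')-\phi(p)=\langle\nabla\phi(p),p'-p\rangle+aD^2.$$
The component of $\nabla\phi(p)$ tangent to $\mathsf M$ has norm at most $C\varepsilon$. The component of $p'-p$ normal to $\mathsf M$ at $p$ has norm at most $CD^2$, since $\mathsf M$ is $C^2$. Therefore $|a|\le C\varepsilon/D+C\|\nabla\phi(p)\|$. As $\phi(p)=0$, we also have $1=\|\phi\|\le C(|a|+\|\nabla\phi(p)\|)$. So there is a constant $C_1$ such that $D\ge C_1\varepsilon$ implies $\|\nabla\phi(p)\|\ge c$. This bound then holds at every vertex, because $\|\nabla\phi\|$ is constant on the sphere.

At most $C\kappa^j\varepsilon^{-m}$ simplices have diameter less than $C_1\varepsilon$. For any other simplex, replace the preimage of each vertex by a nearest point of $\mathcal N_L$. For $K$ large and $\varepsilon_0$ small, the result is a $(2^{-L},K)$-contact with witness $\phi$. Each contact arises from at most $C\kappa^j$ simplices. ∎

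## 3 Delaunay triangulations for subsets of generic submanifolds

Following Hunt, Sauer and Yorke [HSY92], a Borel set $\mathcal S\subset C^r(M,\mathbb R^d)$ is *shy* if there is a random element $\psi$ with compactly supported law such that $\mathbb P(\iota_0+\psi\in\mathcal S)=0$ for every $\iota_0\in C^r(M,\mathbb R^d)$. Subsets of shy sets are also called shy. Shy sets have empty interior and are stable under countable unions, and in finite dimension they are the Lebesgue null sets [HSY92, Section 2]. A property holds for *almost every $C^r$ embedding* if the embeddings that do not have it form a shy set.

**Theorem 3.1.** There exists $b=b(d)$ such that, for almost every $C^2$ embedding $\iota:M\to\mathbb R^d$, there are $c,C,\varepsilon_0>0$ with the following property. For all $\varepsilon\le\varepsilon_0$ and $\kappa\geq1$, every $(\varepsilon,\kappa)$-sample $\mathsf A$ of $\mathsf M$ satisfies
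$$c\,\varepsilon^{-(d+1-k)}\le\#\mathrm{Del}(\mathsf A)\le C\kappa^{d+1}\,\varepsilon^{-(d+1-k)}\log^b(1/\varepsilon).$$

The sample is chosen after the embedding, so it may be adversarial.

### 3.1 The upper bound

We begin by reducing the upper bound to a first moment estimate.

**Lemma 3.2.** Let $e\ge m$, $b\ge0$ and $j\le d+1$. Let $\psi$ be a random element of $C^r(M,\mathbb R^d)$, $r\geq2$, with compactly supported law. Assume that for all $\iota_0$ and $K$,
$$\mathbb E\,Z_j(\iota_0+\psi,L,K)=O(L^b2^{eL}).$$
Then, for almost every $C^r$ embedding and for $\varepsilon$ small, every $(\varepsilon,\kappa)$-sample has at most $C\kappa^j\varepsilon^{-e}\log^{b+2}(1/\varepsilon)$ Delaunay simplices with at most $j$ vertices.

*Proof.* Let $\mathcal S$ be the Borel set of maps $\iota$ such that $\sum_LL^{-b-2}2^{-eL}Z_j(\iota,L,K)$ diverges for some integer $K$. For $\iota=\iota_0+\psi$, each of these series has finite expectation. Hence $\mathcal S$ is shy. For embeddings outside $\mathcal S$, apply Proposition 2.2. ∎

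Let $\chi:\mathbb R^N\to[0,1]$ be smooth, equal to $1$ on $B(0,2)$ and supported in $B(0,3)$. Let $\Theta_{l,v}:\mathbb R^N\to\mathbb R^d$ be affine maps whose coefficients are all independent and uniform in $[-1,1]$. We set
$$\psi(x)=\sum_{l\ge1}\frac{4^{-l}}{l^2}\sum_{v\in\mathcal N_l}\chi\big(2^l(x-v)\big)\,\Theta_{l,v}\big(2^l(x-v)\big).$$
At each level $l$ the supports have bounded overlap, so the $l$-th term has $C^2$ norm at most $C/l^2$. Thus $\psi\in C^2(M,\mathbb R^d)$ depends continuously on a point of $[-1,1]^{\mathbb N}$, and its law has compact support.

Fix $\iota_0$ and $K$, and write $\iota=\iota_0+\psi$ and $\varepsilon=2^{-L}$. The constants below may depend on $\iota_0$ and $K$. They do not depend on $\psi$, whose $C^2$ norm is bounded.

Let $S\subset\mathcal N_L$ have $j\le d+1$ points. Order them as $x_1,\dots,x_j$ so that each point is, among those remaining, farthest from the set of its predecessors. Put
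$$D_1=1,\qquad D_i=\min_{i'<i}\|x_i-x_{i'}\|\quad(i\geq2),\qquad R_i=D_i/\varepsilon,$$
and $R_i=1$ for $i>j$. Then $1/\varepsilon=R_1\ge R_2\ge\dots\ge1$.

For $\phi\in V$, let $E(\phi)$ be the event that (2) holds with $3K$ in place of $K$. We show that $E(\phi)$ is unlikely for each fixed $\phi$, whereas it occurs for a large set of functions $\phi$ as soon as $S$ is a contact.

**Lemma 3.3.** For every $\phi\in V$, we have $\mathbb P(E(\phi))\le CL^{2j(m+1)}\prod_{i\le j}R_i^{-(m+2)}$.

*Proof.* Choose $l_i$ with $D_i/10<2^{-l_i}\le D_i/5$, so that $l_i\le5L$. Choose $v_i\in\mathcal N_{l_i}$ within $2^{-l_i}$ of $x_i$. The cutoff indexed by $(l_i,v_i)$ equals $1$ near $x_i$. It is supported within $4D_i/5$ of $x_i$, so it vanishes near $x_1,\dots,x_{i-1}$. In particular, the pairs $(l_i,v_i)$ are distinct.

Condition on all the maps $\Theta_{l,v}$ except these $j$. The vector $\Phi=(g(x_i),\nabla g(x_i))_{i\le j}\in\mathbb R^{j(m+1)}$ is then a polynomial of degree at most $2$ in a bounded number of uniform variables. On $E(\phi)$, it belongs to a fixed set of volume at most $C\varepsilon^{j(m+2)}$.

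We bound the Jacobian of $\Phi$ from below at a point of $E(\phi)$. Let $\nu_i$ be the unit vector in the direction of $\nabla\phi(\iota(x_i))$. For $(a,w)\in\mathbb R\times T_{x_i}M$, vary $\Theta_{l_i,v_i}$ in the direction of the affine map
$$z\mapsto\big(a+\langle w,z-2^{l_i}(x_i-v_i)\rangle\big)\nu_i,$$
whose coefficients are bounded by $C(|a|+\|w\|)$. The resulting first variation of $g$ vanishes near $x_1,\dots,x_{i-1}$. Near $x_i$, it equals
$$l_i^{-2}\big(4^{-l_i}a+2^{-l_i}\langle w,x-x_i\rangle\big)\,\langle\nabla\phi(\iota(x)),\nu_i\rangle.$$
In these $j(m+1)$ directions the differential of $\Phi$ is triangular, with determinant at least
$$\prod_{i\le j}(3Kl_i^2)^{-(m+1)}2^{-(m+2)l_i}\ \ge\ cL^{-2j(m+1)}\prod_{i\le j}D_i^{m+2}.$$
By the Cauchy–Binet formula, some maximal minor of $d\Phi$ satisfies the same bound with a smaller $c$. Lemma A.1 concludes the proof. ∎

Write $d+1=(k-1)(m+1)+h$, so that $1\le h\le m+1$. Let $c_0\in(0,1]$ be such that every $u\in V$ with $\|u\|\le c_0$ satisfies $\|\nabla u\|\le1/(2K)$ on $\iota(M)$, for every value of $\psi$.

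**Lemma 3.4.** Let $\phi\in V$ be nonzero. Let $U$ be the set of $u\in\phi^\perp$ with $\|u\|\le c_0$ such that $f=u\circ\iota$ satisfies $|f(x_i)|\le\varepsilon^2$ and $\|\nabla f(x_i)\|\le\varepsilon$ for all $i\le j$. Then
$$\mathrm{Vol}_{d+1}(U)\ge v:=c\,(R_1\cdots R_{k-1})^{-(m+1)}R_k^{-h}\prod_{i\le j}R_i^{-1}.$$

*Proof.* For $i\ge2$, let $y_i$ be a predecessor of $x_i$ at distance $D_i$, and let $\pi_i$ be the orthogonal projection onto $T_{x_i}M$. We first impose the conditions
$$|f(x_1)|\le\varepsilon,\qquad\|\nabla f(x_1)\|_\infty\le\varepsilon,$$
and, for $i\ge2$,
$$|f(x_i)-f(y_i)-\langle\nabla f(y_i),x_i-y_i\rangle|\le\varepsilon D_i,\qquad\|\nabla f(x_i)-\pi_i\nabla f(y_i)\|_\infty\le\varepsilon.$$
Here the sup norms are taken in orthonormal bases of the tangent spaces. Since $\|f\|_{C^2}\le C\|u\|$, Taylor's formula shows that each index $i$ contributes $m+1$ conditions $|\lambda(u)|\le1$, where $\lambda$ is a linear form of norm at most $CR_i$. By Lemma A.2(a), these conditions cut out of the unit ball of $\phi^\perp$ a symmetric convex body $B$ of volume at least $c(R_1\cdots R_{k-1})^{-(m+1)}R_k^{-h}$.

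For $u\in B$, induction on $i$ gives $\|\nabla f(x_i)\|\le C\varepsilon$. Hence $|f(x_i)-f(y_i)|\le CR_i\varepsilon^2$ for $i\ge2$, and $|f(x_1)|\le R_1\varepsilon^2$. We now require these $j$ quantities to be at most $\varepsilon^2$. By Lemma A.2(b), this divides the volume by at most $C\prod_{i\le j}R_i$. On the remaining body, $|f(x_i)|\le j\varepsilon^2$ for all $i$. After scaling by a constant factor, this body is contained in $U$. ∎

*Proof of the upper bound in Theorem 3.1.* Suppose that $S$ is an $(\varepsilon,K)$-contact with witness $\phi$. Then $E(t\phi+u)$ occurs for all $t\in[1,2]$ and $u\in U$. These functions fill a subset of volume at least $v$ of the ball of radius $3$ in $V$. As $v$ is deterministic, Fubini's theorem gives
$$v\cdot\mathbb P(S\text{ is a contact})\le\int_{\|\phi'\|\le3}\mathbb P(E(\phi'))\,d\phi'. \tag{3}$$
By Lemmas 3.3 and 3.4,
$$\begin{aligned}\mathbb P(S\text{ is a contact})&\le CL^{2j(m+1)}(R_1\cdots R_{k-1})^{m+1}R_k^{h}\prod_{i\le j}R_i^{-(m+1)}\\&\le CL^{2j(m+1)}(R_1\cdots R_{k-1})^{m}R_k^{h-1}\prod_{i\le j}R_i^{-m}\\&\le CL^{2j(m+1)}\,\varepsilon^{-(d+1-k)}\prod_{i\le j}R_i^{-m},\end{aligned}$$
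where we used $1\le R_i\le1/\varepsilon$ and $(k-1)m+h-1=d+1-k$.

The vector $(\lfloor\log_2R_i\rfloor)_{i\le j}$ takes at most $(L+1)^{d}$ values. Each value is taken by at most $C\prod_{i\le j}R_i^m$ sets $S$, because $x_i$ lies within $D_i$ of one of its predecessors. Summing over $S$ yields
$$\mathbb E\,Z_{d+1}(\iota,L,K)\le CL^{2(d+1)(m+1)+d}\,2^{(d+1-k)L}.$$
We conclude with Lemma 3.2. ∎

### 3.2 The lower bound

We call $\phi\in V$ *monic* if its leading coefficient is $1$. The lower bound comes from the neighborhood of a single well-behaved sphere.

**Definition 3.5.** A monic $\phi\in V$ is a *regular sphere* of the embedding $\iota$ if $g=\phi\circ\iota$ is nonnegative, vanishes at exactly $k$ points $x_1,\dots,x_k$, and the following conditions hold:

1. the Hessian of $g$ at each $x_i$ is nondegenerate;
2. the points $p_i=\iota(x_i)$ are affinely independent;
3. the only affine function $u$ such that $u\circ\iota$ and its gradient vanish at $x_1,\dots,x_k$ is $u=0$.

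We will use the following consequence of the implicit function theorem. Suppose that $g\ge0$ has finitely many zeros $x_i$, which satisfy Conditions 1 and 2. For a small affine function $u$, the function $(\phi+u)\circ\iota$ has a unique local minimum $x_i(u)$ near each $x_i$, with value $v_i(u)$, and it is positive away from these points. The maps $x_i(\cdot)$ and $v_i(\cdot)$ are $C^1$, and
$$dv_i(0)u=u(p_i),\qquad dx_i(0)u=-\big(\mathrm{Hess}_{x_i}g\big)^{-1}\nabla(u\circ\iota)(x_i). \tag{4}$$
By Condition 2, the map $u\mapsto(v_i(u))_i$ is a submersion at $0$. It therefore still has a zero near $0$ after a $C^2$-small change of $\iota$. In particular, having a regular sphere is a $C^2$-open condition.

**Proposition 3.6.** For $2\le r\le\infty$, almost every $C^r$ embedding has a regular sphere.

*Proof.* By openness, the embeddings without a regular sphere form a Borel set. Let $\mathcal P$ be the space of polynomial maps $\mathbb R^N\to\mathbb R^d$ of degree at most $3(d+2)$. Its elements realize arbitrary $2$-jets at any $d+2$ distinct points of $M$. Fix $\iota_0$. It suffices to show that for Lebesgue almost every $\theta\in\mathcal P$, the map $\iota=\iota_0+\theta$ has a regular sphere if it is an embedding.

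For $j\le d+2$, let $\mathcal B_j$ be the manifold of tuples $(\phi,x_1,\dots,x_j)$, where $\phi$ is the monic equation of a sphere of positive radius and the $x_i\in M$ are distinct. Let $\Gamma_j\subset\mathcal P\times\mathcal B_j$ be defined by $g(x_i)=0$ and $\nabla g(x_i)=0$ for all $i$. These $j(m+1)$ equations are $C^1$. They are submersive in $\theta$, since $\nabla\phi$ does not vanish on the sphere. Hence $\Gamma_j$ is a $C^1$ manifold of dimension $\dim\mathcal P+d+1-j$, and $\Gamma_j\to\mathcal B_j$ is a submersion.

For $k\le j\le d+1$, call a point of $\Gamma_j$ *bad* if Condition 1 or 2 fails for $x_1,\dots,x_j$, or if Condition 3 fails for $x_1,\dots,x_k$. We claim that the bad points form a null set.

Consider a fiber of $\Gamma_j\to\mathcal B_j$. The map sending $\theta$ to the $2$-jets of $\iota$ at the $x_i$ is an affine surjection. The fiber is the preimage of the set of jets whose values lie on the sphere and whose differentials are tangent to it. This set of jets is a connected analytic manifold, on which each condition fails on an analytic subset. These subsets are proper: for Condition 1 because the second derivatives are arbitrary, for Condition 2 because $j\le d+1$, and for Condition 3 by Lemma A.3. They are therefore null, and the claim follows from Fubini's theorem.

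Now consider the map
$$\Gamma_j\times\Big\{\lambda\in\mathbb R^j:\sum\lambda_i=1\Big\}\to\mathcal P\times\mathbb R^d,\qquad(\theta,\phi,x,\lambda)\mapsto\Big(\theta,\sum\lambda_i\,\iota(x_i)\Big).$$
It is a $C^1$ map between manifolds of equal dimension, so it sends null sets to null sets. Moreover, $\dim\Gamma_{d+2}<\dim\mathcal P$. Hence, for almost every $\theta$:

- no sphere is tangent to $\iota$ at $d+2$ points;
- almost no $y\in\mathbb R^d$ is an affine combination of the points $\iota(x_i)$ of a bad tuple.

We may also assume that $\iota(M)$ is not contained in a hyperplane. Finally, the affine combinations of $k-1$ points of $\iota(M)$ form a null set, since $(k-1)(m+1)-1<d$.

Choose $y$ in the interior of the convex hull of $\mathsf M$ and outside these null sets. The convex hull of $\{(p,\|p\|^2):p\in\mathsf M\}$ has a nonvertical supporting hyperplane at its lowest point above $y$. Equivalently, there is a monic $\phi$, nonnegative on $\mathsf M$, such that $y$ lies in the convex hull of the zeros of $\phi$ on $\mathsf M$. There are at least $k\ge2$ such zeros, so $\phi$ defines a sphere of positive radius. Their number $j$ is thus at most $d+1$, and they do not form a bad tuple.

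By (4), there are arbitrarily small affine functions $u$ with $v_i(u)=0$ for $i\le k$ and $v_i(u)>0$ for $k<i\le j$. For such $u$, the function $\phi+u$ is a regular sphere. ∎

**Proposition 3.7.** Let $\iota$ be a $C^2$ embedding with a regular sphere. For every small $\varepsilon$, there is a set $Y_\varepsilon\subset\mathsf M^k$ of at least $c\,\varepsilon^{-(d+1-k)}$ tuples such that every finite $\mathsf A\subset\mathsf M$ satisfies
$$\#\mathrm{Del}(\mathsf A)\ge\#\{(p_1,\dots,p_k)\in Y_\varepsilon:\ \text{each }p_i\text{ is within }\varepsilon\text{ of }\mathsf A\}.$$

*Proof.* Near $0$, the equations $v_1(u)=\dots=v_k(u)=0$ define a $C^1$ manifold of dimension $d+1-k$. Write $p_i(u)=\iota(x_i(u))$. By (4) and Condition 3, the map $u\mapsto(p_i(u))_i$ is an immersion of this manifold at $0$. It is thus bi-Lipschitz on a small disc $\Sigma$ around $0$. After shrinking $\Sigma$, the sets $p_i(\Sigma)$ are at positive distance from each other, the points $p_i(u)$ are uniformly affinely independent, and
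$$c\min_i\|p-p_i(u)\|^2\le(\phi+u)(p)\le C\min_i\|p-p_i(u)\|^2\qquad(u\in\Sigma,\ p\in\mathsf M). \tag{5}$$

Let $u\in\Sigma$, and suppose that there is $a_i\in\mathsf A$ within $\varepsilon$ of $p_i(u)$ for each $i$. The point $y=\frac1k\sum a_i$ is a convex combination $\sum_a\lambda_aa$ of the vertices of some simplex of $\mathrm{Del}(\mathsf A)$. Let $\phi'$ be the monic equation of an empty sphere through these vertices. As $\phi+u-\phi'$ is affine,
$$\sum_a\lambda_a(\phi+u)(a)=(\phi+u-\phi')(y)=\frac1k\sum_i(\phi+u-\phi')(a_i)\le C\varepsilon^2.$$
By (5), $\sum_a\lambda_a\min_i\|a-p_i(u)\|^2\le C\varepsilon^2$.

Assign each vertex to a nearest $p_i(u)$, and let $w_i$ be the total weight assigned to $p_i(u)$. The Cauchy–Schwarz inequality gives $\|\sum_i(w_i-1/k)p_i(u)\|\le C\varepsilon$. By affine independence, $w_i\ge1/(2k)$ for $\varepsilon$ small. Each $p_i(u)$ is therefore within $C_2\varepsilon$ of a vertex, for some constant $C_2$, and these $k$ vertices span a simplex of $\mathrm{Del}(\mathsf A)$.

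Take for $Y_\varepsilon$ a maximal family of tuples $(p_i(u))_i$, $u\in\Sigma$, any two of which differ by more than $2C_2\varepsilon$ in some coordinate. It has the required cardinality, and distinct tuples give distinct simplices. ∎

For an $(\varepsilon,\kappa)$-sample, every tuple of $Y_\varepsilon$ is counted. Propositions 3.6 and 3.7 thus give the lower bound, on an open and dense set of embeddings in every class $C^r$, $r\geq2$. This completes the proof of Theorem 3.1.

## 4 Random samplings of submanifolds

Since Theorem 3.1 is uniform in the sample and polynomial in $\kappa$, it also applies to random points.

**Corollary 4.1.** For almost every $C^2$ embedding, the following holds. Let $\mathsf A_n$ consist of $n$ i.i.d. points whose density on $\mathsf M$ is bounded away from $0$ and $\infty$. Then, for $n$ large,
$$c\,n^\beta\le\mathbb E[\#\mathrm{Del}(\mathsf A_n)]\le C\,n^\beta(\log n)^{b+d+1}.$$

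*Proof.* Let $\varepsilon=(C_3\log n/n)^{1/m}$. Apply Chernoff's bounds to the balls of radii $\varepsilon/2$ and $2\varepsilon$ centered on an $\varepsilon/2$-net of $\mathsf M$. For $C_3$ large, $\mathsf A_n$ is an $(\varepsilon,C\log n)$-sample with probability at least $1-n^{-d-1}$. On this event we use Theorem 3.1, and on its complement the trivial bound $Cn^{d+1}$.

For the lower bound, apply Proposition 3.7 with $\varepsilon=n^{-1/m}$. A ball of radius $\varepsilon$ centered on $\mathsf M$ has mass at least $c/n$. Splitting the sample into $k$ independent groups shows that each tuple of $Y_\varepsilon$ is counted with probability at least $c$. ∎

## 5 Submanifolds of higher regularity

The perturbation of Section 3.1 is not smooth, so the upper bound of Theorem 3.1 says nothing about typical $C^\infty$ embeddings. We now examine how much of it remains true for them.

### 5.1 Edges, and dimensions at most four

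**Theorem 5.1.** Let $4\le r\le\infty$. For almost every $C^r$ embedding and for $\varepsilon$ small, every $(\varepsilon,\kappa)$-sample has at most
$$C\kappa^2\varepsilon^{-\min(2m,\,d-1)}\log^3(1/\varepsilon)$$
Delaunay edges. If $d\le4$, the conclusion of Theorem 3.1 holds for almost every $C^r$ embedding, with $b=3$.

*Proof.* Let $\psi:\mathbb R^N\to\mathbb R^d$ be a polynomial map of degree at most $3$ with independent coefficients uniform in $[-1,1]$. Fix $\iota_0\in C^r(M,\mathbb R^d)$ and $K$, and put $\iota=\iota_0+\psi$ and $\varepsilon=2^{-L}$.

Let $x_1,x_2\in\mathcal N_L$ be at geodesic distance $D\in[\varepsilon,1]$. Let $\gamma:\mathbb R\to M$ be a unit speed geodesic with $\gamma(0)=x_1$ and $\gamma(D)=x_2$. Complete $\gamma'$ into a parallel orthonormal frame $\gamma',e_1,\dots,e_{m-1}$. For a function $f$ on $M$, set $F=f\circ\gamma$ and $F_a=\langle\nabla f\circ\gamma,e_a\rangle$. With brackets denoting divided differences, define two vectors of $\mathbb R^{2m+2}$:
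$$\Lambda f=\big(F(0),\ F[0,D],\ (F_a(0))_a,\ F[0,0,D],\ F[0,0,D,D],\ (F_a[0,D])_a\big),$$
$$w=\big(\varepsilon^2,\ \varepsilon^2/D,\ \underbrace{\varepsilon,\dots,\varepsilon}_{m-1},\ \underbrace{\varepsilon/D,\dots,\varepsilon/D}_{m+1}\big).$$
The coordinates of $w$ are nondecreasing and at most $1$, and $\|\Lambda f\|\le C\|f\|_{C^3}$.

*Step 1: if $\{x_1,x_2\}$ is a contact with witness $\phi$, then $g=\phi\circ\iota$ satisfies $|(\Lambda g)_i|\le Cw_i$ for all $i$.* This follows directly from (2), except for the coordinate $F[0,0,D,D]$.

That coordinate is the coefficient of $s^3$ in the Hermite interpolant $P$ of $F+K\varepsilon^2$ at the nodes $0,0,D,D$. Since $F+K\varepsilon^2\ge0$ and $|F^{(4)}|\le C$ on $\mathbb R$, the polynomial $P(s)+C_4s^2(s-D)^2$ is nonnegative on $\mathbb R$ for some constant $C_4$. It is therefore a sum of two squares:
$$P(s)+C_4s^2(s-D)^2=\sum_{i=1,2}\big(a_is(s-D)+\ell_i(s)\big)^2,$$
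where the $\ell_i$ are affine and $a_1^2+a_2^2=C_4$. Evaluating at $0$ and $D$ gives $|\ell_i(0)|,|\ell_i(D)|\le C\varepsilon$, so $|\ell_i'|\le C\varepsilon/D$. The coefficient of $s^3$ in $P$ is $2\sum a_i\ell_i'$, which proves the claim.

*Step 2: the probability for a fixed function.* Let $\|\phi\|\le3$, and let $E'(\phi)$ be the event that $|(\Lambda(\phi\circ\iota))_i|\le C_5w_i$ for all $i$ and $\|\nabla\phi\|\ge1/(2K)$ at $\iota(x_1)$ and $\iota(x_2)$. Here $C_5$ is any constant. We claim that $\mathbb P(E'(\phi))\le C\prod_iw_i$.

The map $\psi\mapsto\Lambda(\phi\circ\iota)$ is polynomial of degree at most $2$, with differential $\dot\psi\mapsto\Lambda\langle\nabla\phi\circ\iota,\dot\psi\rangle$. For $D>0$, the vector $\Lambda f$ is an invertible linear function of the $1$-jets of $f$ at $x_1$ and $x_2$. The map $\Lambda$ extends continuously to $D=0$, where it consists of independent linear forms on the $3$-jet at $x_1$. Cubic polynomials realize every pair of $1$-jets and every single $3$-jet. So in both cases the differential is onto whenever $\nabla\phi$ is nonzero at $\iota(x_1)$ and $\iota(x_2)$.

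Consider all data $(\gamma,(e_a),D,\phi,\psi)$ such that $D\ge0$, $\gamma$ is minimizing on $[0,D]$, $\|\phi\|\le3$, and both gradients have norm at least $1/(2K)$. They form a compact set, on which the largest maximal minor of the differential is thus bounded below. The claim follows from Lemma A.1.

*Step 3: summation.* Let $\phi$ be a witness. By Lemma A.2(a), the functions $u\in\phi^\perp$ with $\|u\|\le c_0$ and $|(\Lambda(u\circ\iota))_i|\le w_i$ for all $i$ fill a volume at least $c\prod_{i\le\min(d+1,2m+2)}w_i$, where $c_0$ is chosen as in Section 3.1. By Step 1, if $C_5$ is large enough, then $E'(t\phi+u)$ occurs for all such $u$ and all $t\in[1,2]$. Arguing as in (3), we get
$$\mathbb P(\{x_1,x_2\}\text{ is a contact})\le C\prod_{i>d+1}w_i=C(\varepsilon/D)^{\max(2m+1-d,\,0)}.$$
At most $C\varepsilon^{-m}(D/\varepsilon)^m$ pairs have their distance in $[D,2D]$. The expected number of contacts among them is at most
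$$C\varepsilon^{-m}(D/\varepsilon)^{\min(m,\,d-m-1)}\le C\varepsilon^{-\min(2m,\,d-1)}.$$
Summing over dyadic values of $D$ and adding the singletons gives $\mathbb E\,Z_2\le CL\,2^{\min(2m,d-1)L}$. The first statement now follows from Lemma 3.2.

If $d\le4$, then $\min(2m,d-1)=d+1-k$. Adding a cone over the boundary of $\mathrm{Del}(\mathsf A)$ gives a simplicial sphere of dimension at most $4$. By the Dehn–Sommerville relations, its size is linear in its numbers of vertices and edges. This gives the upper bound, and the lower bound was proved in Section 3.2. ∎

### 5.2 Superlinear samples of smooth hypersurfaces

**Theorem 5.2.** Let $d\ge3$, $m=d-1$ and $q=\lceil d/2\rceil$. There is a $C^4$-neighborhood $\mathcal O$ of a smooth embedding $S^m\to\mathbb R^d$ with the following property. For each $\iota\in\mathcal O$ there are $\kappa,c>0$ such that, for all small $\varepsilon$, some $(\varepsilon,\kappa)$-sample $\mathsf A$ of $\mathsf M$ with $n$ points satisfies
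$$\#\mathrm{Del}(\mathsf A)\ge\begin{cases}c\,n\log n&\text{if }d=3,4,\\ c\,n^{1+(q-2)/(4m)}&\text{if }d\ge5.\end{cases}$$

The set $\mathcal O$ meets every dense set of $C^r$ embeddings, $4\le r\le\infty$. Hence no genericity assumption in these classes can remove the logarithm from the bound of [ABL03], or give a near-linear bound when $d\ge5$.

*Proof.* We build a small configuration with many Delaunay cells, and pack copies of it where empty spheres nearly osculate $\mathsf M$.

*Step 1: a model.* Write $\zeta=(\xi,\eta)\in\mathbb R\times\mathbb R^{m-1}$. The $m+2\ge2q$ functions $1,\xi,\eta_1,\dots,\eta_{m-1},\xi^2$ are linearly independent on the unit sphere of $\mathbb R^m$. We claim that there are distinct points $\zeta_1,\dots,\zeta_q$ of this sphere, and unit tangent vectors $\tau_i$ at these points with nonzero first coordinates, such that the $2q$ forms $u\mapsto u(\zeta_i)$ and $u\mapsto\partial_{\tau_i}u(\zeta_i)$ are independent on the span of these functions.

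Indeed, suppose that fewer than $q$ points have been chosen. Then two independent functions $u,u'$ are annihilated by the forms chosen so far. By analyticity, $u\,du'-u'du$ is nonzero on a dense open subset of the tangent bundle of the sphere. We take the next pair $(\zeta_i,\tau_i)$ in this subset.

Let $I_i=\{\zeta_i+s\tau_i:|s|\le s_0\}$. If $s_0,\nu>0$ are small enough, these segments are disjoint, lie in $\{\|\zeta\|<2\}$, and have the following property.

> (∗) Let $F_1,F_2$ be $\nu$-close to $\|\eta\|^2$ and $\xi^2$ in $C^2(\{\|\zeta\|\le2\})$. Choose one point on each $I_i$. Then there is $\alpha\in\mathbb R^{m+2}$ with $\|\alpha\|\le1/10$ such that
> $$G_\alpha=F_1+F_2-1+\langle\alpha,(1,\xi,\eta,F_2)\rangle$$
> vanishes at the chosen points and is positive on the rest of $\bigcup I_i$.

To see this, require that $G_\alpha$ and its derivative along $I_i$ vanish at the chosen points. This is a linear system in $\alpha$. Its matrix is close to a fixed surjective matrix and its right-hand side is close to $0$, so it has a small solution. The function $G_\alpha$ is then strictly convex on each $I_i$, which proves (∗).

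*Step 2: the hypersurfaces.* Use coordinates $(x,y,z)\in\mathbb R\times\mathbb R^{m-1}\times\mathbb R$. Let $\mathsf M_0$ be a smooth radial graph over the unit sphere that lies strictly outside it except at $o=(0,0,1)$, and that coincides near $o$ with the graph $z=\sqrt{1-x^2+x^4}$. On this graph, $\|\cdot\|^2-1=x^4+\|y\|^2$. One principal curvature equals $1-6x^2+O(x^4)$, and the others vanish.

Let $\mathsf M$ be $C^4$-close to $\mathsf M_0$, and use $(x,y)$ as a chart near $o$. At a point $p\in\mathsf M$ near $o$, the largest principal curvature is simple. Let $\phi_p$ be the monic equation of the tangent sphere with this curvature, and let $e_p$ be the corresponding principal direction, read in the chart and scaled to have first coordinate $1$. Both are $C^2$ functions of $p$. Define affine functions $X,Y$ on $\mathbb R^d$ by
$$(x,y)=(x(p),y(p))+Xe_p+(0,Y).$$

Let $g_p(X,Y)$ be the restriction of $\phi_p$ to the patch $|X|,\|Y\|\le\rho$ of the chart, where $\rho>0$ is small and fixed. The functions $g_p$, $\nabla g_p$ and $\partial_X\nabla g_p$ vanish at $0$. Moreover, $g_p\to X^4+\|Y\|^2$ in $C^4$ as $(\mathsf M,p)\to(\mathsf M_0,o)$. Set $t(p)=\frac16\partial_X^3g_p(0)$, which is a $C^1$ function of $p$.

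If the neighborhood $\mathcal O$ and the box $\Omega=\{|x|,\|y\|\le\rho'\}\subset\mathsf M$ are small enough, Taylor's formula gives, for $p\in\Omega$,
$$g_p(X,0)\ge tX^3+0.9X^4,\qquad\|\partial_Yg_p(X,0)\|\le0.1X^2,\qquad\partial_Y^2g_p\ge1.8\,\mathrm{Id}.$$
Hence, on the patch,
$$g_p\ge tX^3+\tfrac12X^4+\tfrac12\|Y\|^2\ge\tfrac12\|Y\|^2-\tfrac12t^2X^2. \tag{6}$$
We may also assume that $\phi_p\ge c$ on the rest of $\mathsf M$.

On $\mathsf M_0$, the function $t$ is a negative multiple of the derivative of the curvature, so it has the sign of $x$. Once $\rho'$ is fixed, we shrink $\mathcal O$ so that $t<0$ on the face $x=-\rho'$ of $\Omega$ and $t>0$ on the face $x=\rho'$. As $t$ is Lipschitz, the set
$$\Omega_\delta=\{p\in\Omega:\ \delta/2\le t(p)\le\delta\}$$
has volume at least $c\delta$ for all small $\delta$.

*Step 3: one copy of the model.* Let $\varepsilon^{1/4}\le\delta\le\varepsilon^{1/8}$ and $p\in\Omega_\delta$. Set
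$$\xi=\delta X/\varepsilon,\qquad\eta=Y/\varepsilon,\qquad F_1=\varepsilon^{-2}\phi_p,\qquad F_2=\varepsilon^{-2}\delta^2\|\cdot-p\|^2.$$
View $F_1,F_2$ as functions of $\zeta=(\xi,\eta)$ on the patch. They vanish at $0$ together with their gradients. On $\{\|\zeta\|\le2\}$, the derivatives $\partial_\xi^2F_1$ and $\partial_\xi\partial_\eta F_1$ are $O(\varepsilon/\delta^3)$, and $\partial_\xi\partial_\eta F_2$ and $\partial_\eta^2F_2$ are $O(\delta)$. The remaining derivatives $\partial_\eta^2F_1$ and $\partial_\xi^2F_2$ are as close as we wish to $2\,\mathrm{Id}$ and $2$ when $\rho'$, $\mathcal O$ and $\varepsilon$ are small. We may thus assume that (∗) applies.

Each function $G_\alpha$ with $\|\alpha\|\le1/10$ belongs to $V$ and has a positive leading coefficient. On the patch, (6) and $F_2\ge\xi^2$ give
$$G_\alpha\ge0.4\|\zeta\|^2-0.1\|\zeta\|-1.1,$$
which is positive for $\|\zeta\|\ge2$. On the rest of $\mathsf M$, we have $\varepsilon^2G_\alpha\ge c-C\varepsilon>0$. So $G_\alpha$ is positive on $\mathsf M$ outside the subset $E_p=\{\|\zeta\|<2\}$ of the patch.

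Let $\mathsf A_p\subset E_p$ consist of the points $\zeta_i+s\tau_i$ with $s\in\delta\mathbb Z$ and $|s|\le s_0$. On each segment there are at least $s_0/\delta$ of them. They are $c\varepsilon$-separated in $\mathbb R^d$, because $\tau_i$ has a nonzero first coordinate.

Suppose that a finite set $\mathsf A\subset\mathsf M$ satisfies $\mathsf A\cap E_p=\mathsf A_p$. By (∗), any choice of one point of $\mathsf A_p$ on each segment is exactly the intersection of $\mathsf A$ with an empty sphere. We obtain at least $(s_0/\delta)^q$ distinct cells of the Delaunay subdivision. As $\mathrm{Del}(\mathsf A)$ refines this subdivision, it has at least as many simplices as there are cells.

*Step 4: packing.* Let $E_p^*=\{\|\zeta\|<3\}$. Let $\mathcal F_\delta\subset\Omega_\delta$ be a maximal family of points whose sets $E_p^*$ are disjoint. If $p,p'\in\Omega_\delta$ and $E_p^*$ meets $E_{p'}^*$, then $\|p-p'\|$ and $\|e_p-e_{p'}\|$ are at most $C\varepsilon/\delta$. In the coordinates attached to $p$, the point $p'$ then satisfies
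$$|X|\le6\varepsilon/\delta,\qquad\|Y\|\le6\varepsilon+C\varepsilon^2/\delta^2\le7\varepsilon.$$
By maximality, $\Omega_\delta$ is covered by $\#\mathcal F_\delta$ sets of volume at most $C\varepsilon^m/\delta$. Hence $\#\mathcal F_\delta\ge c\,\delta^2\varepsilon^{-m}$.

Let $\delta$ range over the powers of $4$ in $[\varepsilon^{1/4},\varepsilon^{1/8}]$. The corresponding sets $\Omega_\delta$ are at mutual distance at least $c\varepsilon^{1/4}$, whereas each $E_p^*$ has diameter at most $C\varepsilon^{3/4}$. So all the selected sets $E_p^*$ are disjoint. Let $\mathsf A$ be the union of the selected sets $\mathsf A_p$ and of a maximal $\varepsilon$-separated subset of $\mathsf M\setminus\bigcup E_p$.

Moving in a $Y$ direction shows that every point of $E_p$ is within $C\varepsilon$ of $E_p^*\setminus E_p$. Every point of $\mathsf M$ is thus within $C_6\varepsilon$ of $\mathsf A$, for some constant $C_6$. Furthermore, $E_p^*$ contains a disc of radius $c\varepsilon$ around each point of $E_p$, so a ball of radius $C_6\varepsilon$ meets a bounded number of the sets $E_p$. Therefore $\mathsf A$ is a $(C_6\varepsilon,\kappa)$-sample, with $\kappa$ independent of $\varepsilon$. By Step 3,
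$$\#\mathrm{Del}(\mathsf A)\ge c\,\varepsilon^{-m}\sum_\delta\delta^{2-q}.$$
The sum is at least $c\log(1/\varepsilon)$ if $q=2$, and at least $c\,\varepsilon^{-(q-2)/4}$ if $q\ge3$. As $n=\Theta(\varepsilon^{-m})$, the theorem follows after renaming $C_6\varepsilon$ as $\varepsilon$. ∎

## 6 Conclusion

We have determined, up to logarithmic factors and in every dimension and codimension, the size of Delaunay triangulations of uniform and random samples of almost every $C^2$ submanifold. The exponent is the one found in [AAD12] for worst-case polyhedra. For uniform samples of generic smooth submanifolds, it remains correct when $d\le4$, and it fails for hypersurfaces in every higher dimension.

We did not optimize the logarithmic factors, nor the exponent in Theorem 5.2. For generic $C^\infty$ submanifolds with $d\ge5$, we leave open the exact worst-case exponent. We also do not know whether random samples of such submanifolds have exponent $\beta$ in every codimension.

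## A Proofs of additional lemmas in Section 3

**Lemma A.1.** Let $\Phi:\mathbb R^s\to\mathbb R^q$ be polynomial of degree at most $2$, let $\theta$ be uniform in $[-1,1]^s$, let $B\subset\mathbb R^q$ be a Borel set and let $J>0$. The probability that $\Phi(\theta)\in B$ and that some $q\times q$ minor of $d\Phi(\theta)$ has modulus at least $J$ is at most $\binom sq\mathrm{Vol}(B)/J$.

*Proof.* Fix a minor and freeze the $s-q$ other variables. By Bézout's theorem, each point of $\mathbb R^q$ has at most $2^q$ preimages at which the minor is nonzero. By the area formula, the relevant set of values of the $q$ free variables has volume at most $2^q\mathrm{Vol}(B)/J$. Divide by $2^q$ and sum over the minors. ∎

**Lemma A.2.** Let $H$ be a Euclidean space of dimension $s$.

(a) Let $\lambda_1,\dots,\lambda_q$ be linear forms on $H$ with $\|\lambda_i\|\le W_i$, where $W_1\ge\dots\ge W_q\ge1$. Set $W_i=1$ for $i>q$. Then the set $\{u:\|u\|\le1,\ |\lambda_i(u)|\le1\text{ for all }i\}$ has volume at least $c(s,q)/(W_1\cdots W_s)$.

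(b) Let $B\subset H$ be a convex body symmetric about $0$, and let $\lambda$ be a linear form with $|\lambda|\le W$ on $B$, where $W\ge1$. Then $\mathrm{Vol}(B\cap\{|\lambda|\le1\})\ge\mathrm{Vol}(B)/W$.

*Proof.* (a) The set contains the unit ball of the quadratic form $\|u\|^2+\sum\lambda_i(u)^2$. Consider the matrix whose rows are an orthonormal basis and the $\lambda_i$. By the Cauchy–Binet formula, the determinant of the quadratic form is the sum of the squares of the $s\times s$ minors of this matrix. By Hadamard's inequality, each minor has modulus at most $W_1\cdots W_s$.

(b) We may assume $\lambda\ne0$. By the Brunn–Minkowski inequality, the volume of the section $B\cap\{\lambda=t\}$ is an even function of $t$ that is nonincreasing in $|t|$. It vanishes for $|t|>W$, and the claim follows by integration. ∎

**Lemma A.3.** Let $\mathbb S$ be a sphere in $\mathbb R^d$. There are points $p_1,\dots,p_k\in\mathbb S$ and $m$-dimensional subspaces $T_i\subset T_{p_i}\mathbb S$ such that no nonzero affine function vanishes on all the spaces $p_i+T_i$.

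*Proof.* Choose $(p_1,T_1)$ arbitrarily. Let $U$ be the space of affine functions vanishing on the spaces chosen so far, and suppose $U\ne0$. Pick $p\in\mathbb S$ at which some element of $U$ is nonzero; in particular $p\ne p_1$. Let $U_0=\{u\in U:u(p)=0\}$.

The hyperplane tangent to $\mathbb S$ at $p$ does not contain $p_1$, so the map $u\mapsto du|_{T_p\mathbb S}$ is injective on $U_0$. We can thus choose an $m$-dimensional subspace $T\subset T_p\mathbb S$ such that $u\mapsto du|_T$ has rank $\min(m,\dim U_0)$ on $U_0$. Adding $(p,T)$ lowers $\dim U$ by $\min(m+1,\dim U)$. Since $k(m+1)\ge d+1$, we reach $U=0$ after at most $k$ choices in total. ∎
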